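# A short elementary proof of the Kang–Kim–Liu theorem on Turán exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kim and Liu proved that $2-a/b$ is the Turán exponent of a single graph whenever $a<b$ and $b\equiv\pm1\pmod a$. We give a short proof of both the upper and the lower bound from first principles. It uses no algebraic geometry, regularisation, dependent random choice or hierarchy of path thresholds, and it quotes no theorem on Turán numbers.

## 1. Introduction

Let $\mathrm{ex}(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. We prove the following result.

**Theorem 1** (Kang, Kim and Liu [11, Theorem 1.4]). *If $a<b$ are positive integers with $b\equiv\pm1\pmod a$, then some graph $H$ satisfies $\mathrm{ex}(n,H)=\Theta(n^{2-a/b})$.*

### Previous proofs

The original proof has four ingredients:

- the lower bound of Bukh and Conlon [4], which rests on the Lang–Weil estimate;
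- the Faudree–Simonovits theorem on theta graphs [9];
- the Erdős–Simonovits reduction theorem [8];
- an embedding argument for $b\equiv-1$, using dependent random choice and Hall's theorem.

Conlon, Janzer and Lee [6] gave a significantly shorter proof of the fourth ingredient.

In 2026, GPT-6 Astra proved the stronger statement that every rational in $[1,2]$ is a Turán exponent [1]. Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan present that proof in [5]. They quote the Bukh–Conlon bound and a regularisation theorem. They then use the admissible and good paths of [6], defined by a recursive sequence of thresholds, followed by a random sparsification.

### What is new

Our contribution is a simpler proof of Theorem 1. It has three parts.

1. **The lower bound comes from one polynomial identity** (Section 2). Any $N+1$ rational functions of $N$ variables satisfy a polynomial relation. A copy of the forbidden graph would force such a relation to vanish on a large grid. This replaces the balancedness condition, high moments, Lang–Weil estimate and deletion step of [4].
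2. **One argument gives both base cases, $b=a+1$ and $b=2a-1$** (Section 3). It uses a single threshold, the order of the forbidden graph, and assumes only large minimum degree. In particular, it reproves the Faudree–Simonovits theorem.
3. **The step from $b$ to $a+b$ needs no regularisation** (Section 4). We prove the required case of the Erdős–Simonovits reduction by a direct count of paths of length three.

Several ideas are borrowed. Random polynomial graphs and rooted powers come from [2, 3, 4]. Dimension counting for generic polynomials appears in [2]. I also recall that the formal proof reported in [1] obtains its lower bound through transcendence degree and compactness, though I have not checked that source. The novelty claimed in part 1 is the finite argument with one relation and a grid.

The spiders in Section 3 appear in [6, 11], and the distinction between heavy and light pairs is used in [5, 6]. Sunflowers of tree embeddings are used in [10]. Random homomorphisms of trees are a standard tool in work on Sidorenko's conjecture.

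### Conventions and tools

A *rooted graph* is a connected graph $F$ with a non-empty proper subset of its vertices, called *roots*. It has *type* $(a,b)$ if it has $a$ non-roots and exactly $b$ edges that meet a non-root. The *power* $F^\ell$ is the union of $\ell$ copies of $F$ that share their roots and are otherwise disjoint. An *embedding* is an injective homomorphism.

We use the inequalities of Jensen and Chebyshev, Bertrand's postulate, and the **Schwartz–Zippel lemma** [12]: over any field, a non-zero polynomial of total degree at most $D$ vanishes on at most a fraction $D/t$ of a Cartesian product of sets of size $t$.

## 2. The lower bound

We begin with a classical fact.

**Lemma 2.** *For all positive integers $N,\delta$ there is $D$ with the following property. Let $g_0,\dots,g_{N+1}$ be polynomials of degree at most $\delta$ in $N$ variables over any field. Then some non-zero polynomial $P$ of degree at most $D$ over that field satisfies*
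$$P\left(\frac{g_1(\xi)}{g_0(\xi)},\dots,\frac{g_{N+1}(\xi)}{g_0(\xi)}\right)=0\qquad\text{whenever }g_0(\xi)\ne0 .$$

*Proof.* We may assume $g_0\neq0$. The linear map $P\mapsto g_0^D\,P(g_1/g_0,\dots,g_{N+1}/g_0)$ takes a space of dimension $\binom{D+N+1}{N+1}$ to a space of dimension $\binom{\delta D+N}{N}$. The first dimension grows like $D^{N+1}$ and the second like $D^N$. So the kernel is non-trivial for large $D$. ∎

**Proposition 3.** *If $F$ is a rooted graph of type $(a,b)$ with $a\le b$, then $\mathrm{ex}(n,F^\ell)=\Omega(n^{2-a/b})$ for some $\ell$.*

*Proof.* Let $F$ have $r$ roots, and put
$$m=br+1,\qquad L=bm,\qquad M=2bL .$$

**The construction.** Let $p$ be a large prime, and consider the fields $V=\mathbb F_{p^b}\subset K=\mathbb F_{p^{2b}}$. Fix $\omega\in K\setminus V$, and give each pair $\{x,y\}\subseteq V$ the label
$$\lambda(x,y)=x+y+\omega xy .$$
The label determines $x+y$ and $xy$, so different pairs have different labels.

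Fix an $\mathbb F_p$-subspace $W\subset K$ of dimension $2b-a$. For a polynomial $f\in K[z]$ of degree less than $L$, let $G_f$ be the graph on $V$ in which distinct $x,y$ are adjacent when $f(\lambda(x,y))\in W$. Fix $\mathbb F_p$-bases of $V$, $W$ and $K$, and identify $f$ with its coordinate vector in $\mathbb F_p^M$.

**The relation.** Consider any $f$ and any embedding of $F^m$ in $G_f$. Record the images of its $r+am$ vertices, which lie in $V$. Also record the values of $f$ at the labels of the $L$ edges that meet a non-root; these values lie in $W$. In coordinates, the record is a vector $\xi\in\mathbb F_p^N$, where
$$N=b(r+am)+(2b-a)L=M+br=M+m-1 .$$

We can recover $f$ from $\xi$ by interpolation. Each power $\lambda(x,y)^i$ is a polynomial of degree at most $2i$ in the coordinates of $x$ and $y$. Hence, when expanded in the basis of $K$, the $L$ recorded values give an $M\times M$ linear system
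$$A(\xi)f=w(\xi)$$
over $\mathbb F_p$. The entries of $A$ and $w$ are polynomials of degree less than $2L$, and these polynomials do not depend on $f$ or on the embedding. The matrix $A(\xi)$ is invertible, because a polynomial of degree less than $L$ is determined by its values at $L$ distinct points.

Put $g_0=\det A$. By Cramer's rule, each coordinate of $f$ has the form $g(\xi)/g_0(\xi)$, where $g$ and $g_0$ have degree less than $2LM$.

Fix a non-root $v$ of $F$, and let $t_1,\dots,t_m\in V$ be the images of its $m$ copies. Each $t_i$ is a linear form in $\xi$ with coefficients in $K$, and we write it as $(t_ig_0)/g_0$. Thus $(f,t_1,\dots,t_m)$ is given by $M+m=N+1$ fixed rational functions of $\xi$.

Apply Lemma 2 over $K$ with $\delta=2LM$. We obtain a non-zero polynomial $P$ of degree at most $D$, where $D$ does not depend on $p$, such that
$$P(f,t_1,\dots,t_m)=0\quad\text{for every $f$ and every embedding of $F^m$ in $G_f$.}\tag{1}$$

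**The grid.** Put $\ell=m(D+1)$, and suppose that $G_f$ contains $F^\ell$. Divide its $\ell$ copies of $F$ into $m$ groups of size $D+1$. Let $T_i$ be the set of the $D+1$ images of $v$ in the $i$th group. Choosing one copy from each group gives an embedding of $F^m$. By (1), the polynomial $P(f,\cdot)$ vanishes on $T_1\times\dots\times T_m$, so by Schwartz–Zippel it is the zero polynomial.

**The choice of $f$.** Choose $f$ uniformly at random. Viewed as a polynomial in $t_1,\dots,t_m$, the polynomial $P$ has a coefficient that is a non-zero polynomial in $f$. By Schwartz–Zippel, this coefficient vanishes with probability at most $D/p$. So $G_f$ contains $F^\ell$ with probability at most $D/p$.

Since $L\ge2$, the values of $f$ at any two distinct points are independent and uniform. The edges of $G_f$ therefore appear pairwise independently, each with probability $p^{-a}$. Put $\mu=\binom{p^b}{2}p^{-a}$. By Chebyshev's inequality, $e(G_f)<\mu/2$ with probability at most $4/\mu$.

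Hence, for every large prime $p$, some $G_f$ is $F^\ell$-free and has $\Omega(p^{2b-a})$ edges. Given a large $n$, choose $p$ with $n^{1/b}/2\le p\le n^{1/b}$ and add isolated vertices. ∎

## 3. The two base cases

Let $S_{k,s}$ be the spider with one leg of length $1$ and $s$ further legs of length $k$, rooted at the $s+1$ ends of its legs. Let $u$ be the end of the first leg. The type of $S_{k,s}$ is $(ks+1-s,\ ks+1)$. In particular,
$$S_{a,1}\text{ has type }(a,a+1),\qquad S_{2,a-1}\text{ has type }(a,2a-1).\tag{2}$$

We need the following form of the Erdős–Rado sunflower lemma [7].

**Lemma 4.** *Let $Z$ be a set of size $v\geq1$. In any family of more than $(hv^2)^v$ injections defined on $Z$, there are $h$ that agree on some set $U\subseteq Z$ and map $Z\setminus U$ to pairwise disjoint sets.*

*Proof.* We use induction on $v$; the case $v=1$ is clear. Take a maximal subfamily with pairwise disjoint images. If it has at least $h$ members, take $U=\varnothing$. Otherwise, some set of fewer than $hv$ points meets every image. Then at least a fraction $1/(hv^2)$ of the injections send the same $z\in Z$ to the same point. Apply induction to their restrictions to $Z\setminus\{z\}$, and add $z$ to $U$. ∎

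**Proposition 5.** *Let $k,s,\ell$ be positive integers with $s=1$ or $k=2$. Then*
$$\mathrm{ex}(n,S_{k,s}^\ell)=O\big(n^{1+s/(ks+1)}\big).$$

*Proof.* Write $S=S_{k,s}$, $H=S^\ell$ and $h=|V(H)|$. A graph with $n$ vertices and $dn$ edges has a subgraph of minimum degree at least $d$. So let $G$ be an $H$-free graph with at most $n$ vertices and minimum degree at least $d$. We must show that $d^{ks+1}=O(n^s)$, and we may assume that $d$ is large.

For a tree $T$, define a *random homomorphism* $\phi\colon T\to G$ as follows. Send a starting vertex to a vertex of $G$ chosen with probability proportional to its degree. Working outwards, send each further vertex to a uniformly random neighbour of the image of its parent. A given homomorphism has probability
$$\frac1{2e(G)}\prod_{t\in V(T)}\deg_G(\phi(t))^{\,1-\deg_T(t)},$$
so the choice of starting vertex does not matter. Consequently, the restriction of $\phi$ to a subtree is a random homomorphism of that subtree. Each step has at least $d$ choices, so
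$$\Pr(\phi\text{ is not injective})\le |V(T)|^2/d.\tag{3}$$

For $2\le j\le k$, call a pair of vertices of $G$ *$j$-heavy* if they are joined by $h$ internally disjoint paths of length $j$. Let $\varepsilon_j$ be the probability that a random homomorphism sends the ends of a path $z_0z_1\dots z_j$ to a $j$-heavy pair.

**Step 1: heavy pairs are rare.** We show that $\varepsilon_j^{h^2}=O(1/d)$.

Let $r\in\{0,\dots,j-1\}$ be the remainder of $k+1$ modulo $j$, and put $\rho=\max(r,1)$. Form a tree $T$ from the path $z_1\dots z_{j-\rho}$, which may be a single vertex, by attaching $h$ pendant edges at $z_1$ and $h$ pendant paths of length $\rho$ at $z_{j-\rho}$.

Take a random homomorphism of $T$. Let $x_1,\dots,x_h$ be the images of the far ends of the pendant edges, and $y_1,\dots,y_h$ those of the pendant paths. Let $\mathcal E$ be the event that all $h^2$ pairs $(x_i,y_{i'})$ are $j$-heavy.

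Condition on the image of $z_1\dots z_{j-\rho}$. The $x_i$ and $y_{i'}$ are then independent copies of two random vertices $x$ and $y$. If $\chi$ is the indicator of being $j$-heavy, two applications of Jensen's inequality give
$$\mathbb E\prod_{i,i'}\chi(x_i,y_{i'})
=\mathbb E_{x_1,\dots,x_h}\Big(\mathbb E_y\prod_i\chi(x_i,y)\Big)^h
\ge\Big(\mathbb E_y\big(\mathbb E_x\chi(x,y)\big)^h\Big)^h
\ge\big(\mathbb E_{x,y}\chi(x,y)\big)^{h^2}.$$
The average of $\mathbb E_{x,y}\chi(x,y)$ over the conditioning is $\varepsilon_j$. By Jensen's inequality once more, $\Pr(\mathcal E)\ge\varepsilon_j^{h^2}$.

By (3), it now suffices to show that no injective homomorphism satisfies $\mathcal E$. Suppose that one does, and put $X=\{x_1,\dots,x_h\}$ and $Y=\{y_1,\dots,y_h\}$. Divide $H$ into levels $0,\dots,k+1$ according to distance from $u$. We embed $H$ in three stages.

- If $r=0$, send $u$ into $Y$. If $r>0$, then levels $0,\dots,r$ form a spider with $\ell$ legs of length $r$; send it onto the images of $\ell$ of the pendant paths. In both cases level $r$ lands in $Y$.
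- Send levels $r+j,\ r+2j,\dots,k+1$ alternately into $X$ and $Y$, using distinct unused vertices. There is room because $|X|=|Y|=h$.
- The remaining edges of $H$ form internally disjoint paths of length $j$, each with one end placed in $X$ and the other in $Y$. For $s=1$, this holds because $H$ consists of $\ell$ internally disjoint paths of length $k+1$. For $k=2$, we have $j=2$ and $r=1$, and the remaining paths are the long legs. Embed these paths one at a time. Each has $h$ internally disjoint candidates, and fewer than $h$ vertices have been used, so some candidate has an unused interior.

This gives a copy of $H$ in $G$, a contradiction. Step 1 follows.

**Step 2: counting light spiders.** Call an embedding of $S$ *light* if, for every $2\le j\le k$, it sends no two vertices at distance $j$ in $S$ to a $j$-heavy pair. Since $d$ is large, Step 1, (3) and the union bound show that a random homomorphism of $S$ is a light embedding with probability at least $1/2$.

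The same bound holds after conditioning on a suitable image of $u$. Each outcome then has probability at most $d^{-(ks+1)}$. So at least $d^{ks+1}/2$ light embeddings agree on $u$, and at least $d^{ks+1}/(2n^s)$ of them agree on all the roots.

Suppose that this last number exceeds the constant in Lemma 4, applied with $Z=V(S)$. We obtain $h$ light embeddings that agree on a set $U$ and are pairwise disjoint outside it. The set $U$ contains all the roots. It is not all of $V(S)$, since the embeddings are distinct. It contains a non-root, since otherwise $\ell$ of the embeddings would form $H$.

It follows that $S$ has a path of some length $j$, with $2\le j\le k$, that meets $U$ exactly in its two ends:

- If the centre of $S$ is in $U$, take a vertex outside $U$ and follow its leg in both directions until reaching $U$.
- If the centre is not in $U$, take the path from $u$ to a nearest non-root in $U$. It passes through the centre and has length at most $1+(k-1)=k$.

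The $h$ images of this path have the same ends and are internally disjoint. Their ends are therefore $j$-heavy, contradicting lightness. Hence $d^{ks+1}=O(n^s)$. ∎

## 4. From $b$ to $a+b$

For a connected bipartite graph $H$ with at least one edge, form $H^+$ by adding two non-adjacent vertices, one joined to all of one vertex class and the other joined to all of the other class. Then $H^+$ is also connected and bipartite. The next statement is due to Erdős and Simonovits [8].

**Proposition 6.** *If $\mathrm{ex}(n,H)=O(n^{2-\alpha})$ with $0<\alpha\le1$, then $\mathrm{ex}(n,H^+)=O(n^{2-\alpha/(1+\alpha)})$.*

*Proof.* Let $G_0$ be an $H^+$-free graph on $n$ vertices. Choose a bipartite subgraph $G$ with the largest possible average degree $d$, and let it have $n'\leq n$ vertices. Some bipartite subgraph contains at least half the edges of $G_0$, so $e(G_0)\le dn$. Deleting a vertex cannot increase the average degree of $G$, so its minimum degree is at least $d/2$. We may assume $d\ge4$.

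Take $u,v$ in opposite classes of $G$ with $\deg u\ge\deg v$. The paths of length three from $u$ to $v$ correspond to the edges between $N(u)\setminus\{v\}$ and $N(v)\setminus\{u\}$. These edges contain no copy of $H$. Indeed, by connectedness such a copy would have one class in each set, and with $u$ and $v$ it would form $H^+$.

Split $N(u)$ into at most $2\deg u/\deg v$ parts of size at most $\deg v$. The number of paths of length three from $u$ to $v$ is then at most
$$\frac{2\deg u}{\deg v}\,\mathrm{ex}(2\deg v,H)=O\big(\deg u\,(\deg v)^{1-\alpha}\big).$$

Every edge of $G$ is the middle edge of at least $(d/2-1)^2$ paths of length three. Summing over $u,v$ and using the concavity of $t^{1-\alpha}$, we get
$$\frac{n'd}{2}\Big(\frac d2-1\Big)^2
=O\Big(\sum_u\deg u\sum_v(\deg v)^{1-\alpha}\Big)
=O\big((n')^2d^{2-\alpha}\big).$$
Thus $d^{1+\alpha}=O(n)$, and $e(G_0)\le dn=O(n^{2-\alpha/(1+\alpha)})$. ∎

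## 5. Proof of Theorem 1

Call a pair $(a,b)$ with $a<b$ *attained* if some bipartite rooted graph $F$ of type $(a,b)$ satisfies $\mathrm{ex}(n,F^\ell)=O(n^{2-a/b})$ for every $\ell$. By Proposition 3, such an $F$ has $\mathrm{ex}(n,F^\ell)=\Theta(n^{2-a/b})$ for some $\ell$. It therefore suffices to show that every pair in Theorem 1 is attained.

By (2) and Proposition 5, the pair $(a,a+1)$ is attained for $a\ge1$, and $(a,2a-1)$ is attained for $a\ge2$.

Suppose that $F$ attains $(a,b)$. Regard the two new vertices of $F^+$ as additional roots. Each non-root gains one edge, so $F^+$ has type $(a,a+b)$. Moreover, $(F^+)^\ell=(F^\ell)^+$. Proposition 6 with $\alpha=a/b$ shows that $F^+$ attains $(a,a+b)$.

Every pair with $b>a$ and $b\equiv\pm1\pmod a$ arises from one of the two base pairs by repeatedly adding $a$ to the second coordinate. This proves the theorem. ∎

**Remark.** Proposition 3 holds for every type $(a,b)$ with $a\le b$. It can therefore replace the Bukh–Conlon lemma in the proof of the full rational exponents theorem in [5], where it also makes the verification of balancedness unnecessary.

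## References

[1] T. Adamczewski and T. F. Bloom, *FrontierMath Erdős*, arXiv:2609.25050 (2026), Appendix B.5.

[2] P. Blagojević, B. Bukh and R. Karasev, *Turán numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions*, Israel J. Math. 197 (2013), 199–214.

[3] B. Bukh, *Random algebraic construction of extremal graphs*, Bull. Lond. Math. Soc. 47 (2015), 939–945.

[4] B. Bukh and D. Conlon, *Rational exponents in extremal graph theory*, J. Eur. Math. Soc. 20 (2018), 1747–1757.

[5] D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, *A proof of the rational exponents conjecture*, arXiv:2610.18713 (2026).

[6] D. Conlon, O. Janzer and J. Lee, *More on the extremal number of subdivisions*, Combinatorica 41 (2021), 465–494.

[7] P. Erdős and R. Rado, *Intersection theorems for systems of sets*, J. London Math. Soc. 35 (1960), 85–90.

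[8] P. Erdős and M. Simonovits, *Some extremal problems in graph theory*, in Combinatorial Theory and its Applications I, North-Holland, 1970, 377–390.

[9] R. J. Faudree and M. Simonovits, *On a class of degenerate extremal graph problems*, Combinatorica 3 (1983), 83–93.

[10] T. Jiang, Z. Jiang and J. Ma, *Negligible obstructions and Turán exponents*, Ann. Appl. Math. 38 (2022), 356–384.

[11] D. Y. Kang, J. Kim and H. Liu, *On the rational Turán exponents conjecture*, J. Combin. Theory Ser. B 148 (2021), 149–172; arXiv:1811.06916.

[12] J. T. Schwartz, *Fast probabilistic algorithms for verification of polynomial identities*, J. ACM 27 (1980), 701–717.
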